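\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Pk}{\mathcal{P}^k}
\newcommand{\E}{\mathbb{E}}
\newcommand{\oo}{\mathcal{O}}
\DeclareMathOperator{\Res}{Res}

\title{Residues and complete curves in the strata of differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
We study complete curves in the projectivized strata of $k$-differentials over $\mathbb{C}$. The main tool is a residue construction of holomorphic connections on the normal bundles of the zeros and poles. We prove that no stratum contains an isotrivial complete curve. The existence question is thereby settled for all strata of $k$-differentials of genus at most $2$, and for explicit strata in every genus.

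For holomorphic differentials of arbitrary genus, we show that the two standard sources of complete curves in $\M_g$ yield no complete curves in the strata. The sources are Galois covers of a fixed curve and general complete intersections of high degree in the Satake compactification. The general existence question is not settled here.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Strata of differentials}
We work over $\mathbb{C}$. Let $k\geq 1$, let $2g-2+n>0$, and let $\mu=(m_1,\ldots,m_n)$ be a vector of integers with sum $k(2g-2)$. The projectivized stratum of $k$-differentials of signature $\mu$ is the closed substack
$$\Pk(\mu)=\Big\{\,(C,x_1,\ldots,x_n)\ \Big|\ \omega_C^{\otimes k}\cong \oo_C\Big(\sum_{i=1}^n m_ix_i\Big)\Big\}\ \subset\ \M_{g,n}\, .$$
The signature is {\em holomorphic} if all $m_i\geq 0$. We set
$$\theta_i=1+\frac{m_i}{k}\, .$$
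When $\theta_i>0$, the flat metric defined by the differential has cone angle $2\pi\theta_i$ at $x_i$.

A {\em complete curve} in $\Pk(\mu)$ is a morphism
$$B\rightarrow \Pk(\mu)$$
from a nonsingular, connected, projective curve for which the induced map to the coarse moduli space is nonconstant. The associated smooth family of curves and its disjoint sections are denoted by
$$\pi:X\rightarrow B\, ,\qquad S_1,\ldots,S_n\subset X\, .$$
The complete curve is {\em isotrivial} if the unpointed fibers of $\pi$ are all isomorphic.

For $g\geq 3$, the moduli space $\M_g$ contains complete curves. Whether the strata do is an open problem, see \cite[Section 6]{CY}. The following results are known:
\begin{enumerate}
\item[(i)] The {\em unprojectivized} strata contain no complete curves. The first proof, by Gendron \cite{Gen}, applies the maximum principle to saddle connections. A proof by divisor classes is given by Chen \cite{C2}.
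\item[(ii)] If some $\theta_i\leq 0$, then $\Pk(\mu)$ contains no complete curves \cite{C1,C2}.
\item[(iii)] For $k=1$ and $g\leq 5$, the holomorphic strata contain no complete curves, by a recent result of Mullane \cite{Mul}.
\end{enumerate}

We do not solve the problem in general. We solve it for several classes of strata, and we exclude the standard constructions of complete curves in all holomorphic strata of all genera.

\subsection{Residues}
Let $B\to \Pk(\mu)$ be a complete curve, and let
$$p:X\rightarrow C$$
be a morphism to a fixed nonsingular curve which is nonconstant on the general fiber of $\pi$. The {\em ramification divisor} $R_p\subset X$ is the zero divisor of the restriction of $dp$ to the relative tangent bundle of $\pi$. Our first result forces every zero and pole of the differential to cross the ramification divisor.

\begin{thm}\label{cross}
Each section $S_i$ meets an irreducible component of $R_p$ different from $S_i$.
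\end{thm}

Theorem \ref{cross} is proven in Section \ref{secres} from two statements:
\begin{enumerate}
\item[(i)] The differential determines a coordinate transverse to $S_i$, uniquely up to units from $B$.
\item[(ii)] The fibers of $p$ lift vector fields on $B$ to meromorphic vector fields on $X$. If the only poles near $S_i$ lie on $S_i$, a residue in the coordinate (i) defines a holomorphic connection on the normal bundle of $S_i$.
\end{enumerate}
Since the normal bundle has negative degree, no such connection exists.

The use of a foliation to construct a connection on a normal bundle goes back to Bott \cite{Bott} and Camacho--Sad \cite{CS}. In their setting, the curve is a leaf. Here, $S_i$ need not be a leaf, and the coordinate (i) takes the place of invariance. A related obstruction on the first order neighborhood of the diagonal of $C\times C$ was used by Keel \cite[Section 3]{Keel} to prove a failure of semiampleness in characteristic $0$.

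\subsection{Isotrivial families}
For a product family, the projection to the fiber has no ramification. We obtain the following consequence of Theorem \ref{cross}.

\begin{thm}\label{iso}
For all $g$, $k$, and $\mu$, the stratum $\Pk(\mu)$ contains no isotrivial complete curve.
\end{thm}

For signatures with all $\theta_i>0$, define
$$\kappa_\mu=\sum_{i=1}^n\Big(\theta_i-\frac{1}{\theta_i}\Big)\, .$$

\begin{cor}\label{strata}
There are no complete curves in
\begin{enumerate}
\item[\textnormal{(i)}] any stratum $\Pk(\mu)$ of genus $g\leq 2$,
\item[\textnormal{(ii)}] the locus of any stratum $\Pk(\mu)$ where the underlying curve is hyperelliptic,
\item[\textnormal{(iii)}] any stratum $\Pk(\mu)$ with all $\theta_i>0$ and $\kappa_\mu\leq 0$.
\end{enumerate}
\end{cor}

In (ii), no compatibility of the differential with the hyperelliptic involution is assumed. When $\kappa_\mu\neq 0$, Theorem \ref{iso} and Corollary \ref{strata} already follow from the divisor relations used in \cite{C1,C2}, which we recall in Lemma \ref{num}. The new case is $\kappa_\mu=0$, where these relations impose no condition on an isotrivial family. The case occurs in every genus $g\geq 2$. Examples are the strata of quadratic differentials
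\begin{equation}\label{examples}
\mathcal{P}^2\big(2^{4g-4},(-1)^{4g-4}\big)\qquad\text{and}\qquad \mathcal{P}^2\big(1^{9g-9},(-1)^{5g-5}\big)\, ,
\end{equation}
where the exponents indicate repeated entries.

\subsection{Galois covers}
The first complete curves in $\M_g$ were constructed by Kodaira \cite{Kod} and Atiyah \cite{At} as cyclic covers of a fixed curve branched at moving points. Variants of the construction can be found in \cite{BD,GH}. A differential on such a cover need not be symmetric. Along a complete curve in a holomorphic stratum, however, we prove that symmetry is automatic. Theorem \ref{cross} can then be applied.

\begin{thm}\label{galois}
Let $\mu$ be holomorphic, and let $B\to \Pk(\mu)$ be a complete curve. For every finite group $G$ of automorphisms of $X$ over $B$, the quotient family
$$X/G\rightarrow B$$
is not isotrivial. In particular, the fibers of $X/G\to B$ have genus at least $3$.
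\end{thm}

Therefore, no complete family of Galois covers of a fixed curve underlies a complete curve in a holomorphic stratum, even after base change. There is no restriction on the genus, the group, or the number of branch points.

\subsection{Complete intersections}
The second standard source of complete curves is the Satake compactification. Let $g\geq 3$, and let $\M_g[\ell]$ be the moduli space of curves with full level $\ell\geq 3$ structure. The Satake compactification of $\M_g[\ell]$ is a normal projective variety with boundary of codimension at least $2$. General complete intersection curves avoid the boundary.

We consider a more general geometry. Let $T$ be a nonsingular variety of dimension at least $2$ carrying a smooth projective family of curves of genus $g\geq 2$ with nonconstant moduli. Suppose
$$T\subset \overline{T}$$
is a normal projective compactification with boundary of codimension at least $2$ (possibly empty), and let $H$ be a very ample divisor on $\overline T$. A variety over $T$ {\em lifts} to $\Pk(\mu)$ if its map to $\M_g$ factors through $\Pk(\mu)$.

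\begin{thm}\label{ci}
Fix $k\geq 1$. Suppose that no finite \'etale cover of $T$ lifts to a holomorphic stratum of $k$-differentials. Let $d$ be sufficiently large, and let $B_0\subset T$ be a curve cut out by general members of $|dH|$. Then no finite cover of $B_0$ lifts to a holomorphic stratum of $k$-differentials.
\end{thm}

\begin{cor}\label{satake}
The conclusion of Theorem \ref{ci} holds for every $k$ in the following cases:
\begin{enumerate}
\item[\textnormal{(i)}] $T=\M_g[\ell]$ with $g\geq 3$, and $\overline T$ is the Satake compactification.
\item[\textnormal{(ii)}] $T$ contains a complete curve over which the family is a nonisotrivial family of Galois covers of a fixed curve.
\end{enumerate}
\end{cor}

Case (ii) includes the complete families of higher dimension obtained by iterating Kodaira's construction.

\subsection{Open questions}
The case of a cover of a fixed curve which is not Galois is constrained by Theorem \ref{cross}, but is not excluded.

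\vspace{8pt}
\noindent {\bf Question A.} {\em Can a complete curve in a holomorphic stratum consist of covers of a fixed curve of positive genus?}
\vspace{8pt}

By Lemma \ref{coord} below, a neighborhood of $S_i$ in $X$ is isomorphic over $B$ to a neighborhood of the zero section of the normal bundle. A negative answer to the following question would therefore show that no stratum contains a complete curve.

\vspace{8pt}
\noindent {\bf Question B.} {\em Is there a smooth projective family of curves over a complete curve with a section of negative self-intersection which admits such a linear neighborhood?}
\vspace{8pt}

\section{Residues along the zeros and poles}\label{secres}

\subsection{Overview}
Throughout Section \ref{secres}, we fix a complete curve $B\to \Pk(\mu)$. The intersection numbers of the sections are reviewed in Section \ref{secnum}, and the transverse coordinate is constructed in Section \ref{seccoord}. Theorem \ref{cross} is proven in Section \ref{seccross}. The applications to isotrivial families are given in Section \ref{seciso}.

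\subsection{Intersection numbers}\label{secnum}
Let $K$ be the relative canonical class of $\pi$, and let $F$ be the class of a fiber. The line bundle $\omega_\pi^{\otimes k}(-\sum m_iS_i)$ is trivial on every fiber. Hence,
\begin{equation}\label{defL}
\omega_\pi^{\otimes k}\cong \oo_X\Big(\sum_{i=1}^n m_iS_i\Big)\otimes \pi^*L
\end{equation}
for a line bundle $L$ on $B$. Let
$$\eta=\frac{\deg L}{k}\, ,\qquad \psi_i=K\cdot S_i=-S_i^2\, .$$
The following relations are well known, see \cite{C1,C2}.

\begin{lem}\label{num}
We have $\eta>0$ and $\theta_i>0$ for all $i$. Moreover,
$$\psi_i=\frac{\eta}{\theta_i}>0\qquad \text{and}\qquad K^2=\kappa_\mu\,\eta\, .$$
\end{lem}

\begin{proof}
By \eqref{defL}, there is a numerical equivalence
\begin{equation}\label{logcan}
K+\sum_{j=1}^n S_j\ \equiv\ \sum_{j=1}^n\theta_jS_j+\eta F\, .
\end{equation}
Since the sections are disjoint, the residue trivializes $\omega_\pi(\sum S_j)$ along each $S_i$. Intersecting \eqref{logcan} with $S_i$ and with $K+\sum S_j$ yields
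$$\theta_i\psi_i=\eta\, ,\qquad \Big(K+\sum_{j=1}^n S_j\Big)^2=(2g-2+n)\,\eta\, .$$
The left side of the second equation is the degree of $\kappa_1$ on $B$. On $\Mb_{g,n}$, the class $\kappa_1$ is ample and the cotangent line classes are nef \cite[Chapter XIV]{ACG}. Hence $\eta>0$ and $\psi_i\geq 0$. The first equation then implies $\theta_i>0$ and $\psi_i>0$. Finally, since $\sum(\theta_i-1)=2g-2$,
$$K^2=\sum_{i=1}^n(\theta_i-1)\psi_i+(2g-2)\eta=\eta\sum_{i=1}^n\Big(1-\frac{1}{\theta_i}+\theta_i-1\Big)=\kappa_\mu\,\eta\, .\qedhere$$
\end{proof}

\subsection{The transverse coordinate}\label{seccoord}
We work in the analytic topology. Fix an index $i$, and write $S$, $m$, $\theta$ for $S_i$, $m_i$, $\theta_i$. The classical normal form of a $k$-differential near a cone point holds in families.

\begin{lem}\label{coord}
There is an open cover $\{U_\alpha\}$ of $B$, with local equations $z_\alpha$ for $S$ defined near $S\cap \pi^{-1}(U_\alpha)$, such that
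\begin{equation}\label{trans}
z_\alpha=\pi^*(g_{\alpha\beta})\,z_\beta\, ,\qquad g_{\alpha\beta}\in \oo_B^*(U_\alpha\cap U_\beta)\, ,
\end{equation}
near $S\cap\pi^{-1}(U_\alpha\cap U_\beta)$.
\end{lem}

\begin{proof}
Near a point of $S$, choose coordinates $(t,w)$, where $t$ is a coordinate on $B$ and $w$ is an equation for $S$. In the proof, $d$ denotes the relative differential. By \eqref{defL}, a local generator of $L$ determines a relative $k$-differential
$$\xi=w^m\,u(t,w)\,(dw)^k$$
with $u$ a unit. Choose a root $u^{1/k}=\sum_{j\geq 0}u_j(t)w^j$. Since $\theta>0$ by Lemma \ref{num}, the series
$$h=\sum_{j\geq 0}\frac{\theta}{\theta+j}\,u_j(t)\,w^j$$
converges to a unit. Choose a logarithm of $h$, and let $z=w\,h^{1/\theta}$. Then,
$$\frac{dz}{z}=\Big(1+\frac{w\,\partial_wh}{\theta h}\Big)\frac{dw}{w}=\frac{u^{1/k}}{h}\,\frac{dw}{w}\, .$$
Since $m+k=k\theta$, we have $z^{m+k}=w^{m+k}h^k$. Therefore,
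$$z^m(dz)^k=\xi\, .$$
We take these functions $z$ to be the $z_\alpha$.

Let $z$ and $z'$ be two such functions. Two generators of $L$ differ by a unit $c(t)$, so
\begin{equation}\label{twoforms}
(z')^m(dz')^k=c(t)\,z^m(dz)^k\, .
\end{equation}
Write $z'=z\,\phi(t,z)$ with $\phi$ a unit, and locally expand $\phi^\theta=\sum_{j\geq 0}\phi_j(t)z^j$. Equation \eqref{twoforms} becomes
$$\Big(\sum_{j\geq 0}\frac{\theta+j}{\theta}\,\phi_j(t)\,z^j\Big)^k=c(t)\, .$$
The sum is then independent of $z$, so $\phi_j=0$ for $j\geq 1$. Hence $\phi$ depends only upon $t$.
\end{proof}

The functions $z_\alpha$ generate the conormal bundle of $S$, which therefore has transition functions $g_{\alpha\beta}$.

\subsection{Proof of Theorem \ref{cross}}\label{seccross}
Suppose $S=S_i$ meets no component of $R_p$ other than (possibly) $S$ itself. In a neighborhood of $S$, we then have $R_p=rS$ for an integer $r\geq 0$.

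Let $t$ be a local coordinate on $B$. There is a unique meromorphic vector field $v$ on $X$ over the domain of $t$ which satisfies
$$d\pi(v)=\partial_t\, ,\qquad dp(v)=0\, .$$
In the coordinates $(t,z_\alpha)$, and after choosing a local coordinate on $C$,
$$v=\partial_t-\frac{\partial p/\partial t}{\partial p/\partial z_\alpha}\,\partial_{z_\alpha}\, .$$
The denominator is the product of $z_\alpha^r$ with a unit. We obtain a Laurent expansion
$$v(z_\alpha)=\sum_{j\geq -r}v_{\alpha,j}(t)\,z_\alpha^j$$
in which every coefficient $v_{\alpha,j}$ is holomorphic in $t$. Define
\begin{equation}\label{conn}
A_\alpha=\Res_{S}\left(\frac{v(z_\alpha)}{z_\alpha}\cdot\frac{dz_\alpha}{z_\alpha}\right)dt=v_{\alpha,1}(t)\,dt\, ,
\end{equation}
where the residue is taken along the fibers of $\pi$. A change of the coordinate $t$ multiplies $v$ and $dt$ by inverse functions on $B$. Hence $A_\alpha$ is a well-defined holomorphic $1$-form on $U_\alpha$.

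By \eqref{trans}, we have
$$\frac{v(z_\alpha)}{z_\alpha}=\frac{v(z_\beta)}{z_\beta}+\frac{\partial_tg_{\alpha\beta}}{g_{\alpha\beta}}\, .$$
Since $g_{\alpha\beta}$ is constant on the fibers of $\pi$, the relative forms $dz_\alpha/z_\alpha$ and $dz_\beta/z_\beta$ are {\em equal}. Both have residue $1$. Substitution in \eqref{conn} yields
$$A_\alpha-A_\beta=\frac{dg_{\alpha\beta}}{g_{\alpha\beta}}\, .$$
The formula $\nabla z_\alpha=A_\alpha\otimes z_\alpha$ therefore defines a holomorphic connection on the conormal bundle of $S$. A line bundle with a holomorphic connection on a compact Riemann surface has degree $0$. The conormal bundle has degree $\psi_i>0$ by Lemma \ref{num}, a contradiction. \qed

\subsection{Proofs of Theorem \ref{iso} and Corollary \ref{strata}}\label{seciso}
Let $Y\to B$ be an isotrivial smooth family with fiber $C$ of genus $h$. If $h=1$, assume the family has a section. If $h=0$, assume there are three disjoint sections. The scheme of isomorphisms from $C$ to the fibers (preserving one or three markings in the latter cases) is finite and surjective over $B$. After a finite base change, we therefore have
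\begin{equation}\label{product}
Y\cong C\times B\, .
\end{equation}

A finite base change of a complete curve in $\Pk(\mu)$ is again a complete curve. Since $2g-2+n>0$, an isotrivial complete curve may be assumed to satisfy $X\cong C\times B$. For the projection $p:X\to C$, the divisor $R_p$ is empty. Also, $n\geq 1$: if $n=0$, then $g\geq 2$ and $\mu$ cannot have sum $k(2g-2)$. Theorem \ref{cross} is contradicted, so Theorem \ref{iso} is proven.

The coarse moduli spaces of curves of genus at most $2$ and of hyperelliptic curves are affine. In cases (i) and (ii) of Corollary \ref{strata}, a complete curve would then be isotrivial. In case (iii), we may assume $g\geq 2$. A nonisotrivial smooth family over $B$ satisfies
$$K^2=12\deg \pi_*\omega_\pi>0\, ,$$
while Lemma \ref{num} gives $K^2=\kappa_\mu\eta\leq 0$. Again, the complete curve would be isotrivial. All three cases are excluded by Theorem \ref{iso}. \qed

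\section{Holomorphic strata}

\subsection{The Harder--Narasimhan filtration}
Let $\mu$ be holomorphic, and let $B\to\Pk(\mu)$ be a complete curve. By Corollary \ref{strata}, we have $g\geq 3$. The divisor
$$Z=\sum_{i=1}^n m_iS_i$$
is effective and nonzero. By \eqref{defL}, $L$ is a line subbundle of the $k^{\text{th}}$ Hodge bundle,
$$L=\pi_*\big(\omega_\pi^{\otimes k}(-Z)\big)\ \subset\ \E_k=\pi_*\omega_\pi^{\otimes k}\, .$$
The following result shows that the unpointed family determines the differential. The comparison of orders of vanishing with slopes is modeled on the study of Teichm\"uller curves by Yu and Zuo \cite{YZ}.

\begin{lem}\label{hn}
The first step of the Harder--Narasimhan filtration of $\E_k$ is $L$.
\end{lem}

\begin{proof}
Let $V\subset \E_k$ be the first step. The bundle $V$ is semistable of slope at least $\deg L=k\eta$. Fix $i$. We prove
$$V\subset \pi_*\big(\omega_\pi^{\otimes k}(-jS_i)\big)\, ,\qquad 0\leq j\leq m_i\, ,$$
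by induction on $j$. The case $j=0$ is trivial. If the inclusion holds for some $j<m_i$, restriction to $S_i\cong B$ defines a morphism
\begin{equation}\label{lead}
V\rightarrow \omega_\pi^{\otimes k}(-jS_i)\big|_{S_i}\, .
\end{equation}
By Lemma \ref{num}, the target has degree
$$(k+j)\,\psi_i<(k+m_i)\,\psi_i=k\theta_i\psi_i=k\eta\, .$$
By semistability, \eqref{lead} vanishes, so the inclusion holds for $j+1$.

The inclusions for all $i$ together imply $V\subset L$. Since $V$ is nonzero and saturated, $V=L$.
\end{proof}

\subsection{Proof of Theorem \ref{galois}}
The group $G$ acts on $\E_k$ by automorphisms of vector bundles. By Lemma \ref{hn}, the subbundle $L$ is preserved. Hence $Z$ is $G$-invariant, and $G$ permutes the sections $S_i$ with $m_i>0$.

Let $x\in X$ have stabilizer $G_x$. By averaging, we can choose coordinates $(t,w)$ centered at $x$, with $t$ a coordinate on $B$, in which $G_x$ acts by a character on $w$. The character is faithful, since an automorphism of $X$ which is trivial on an open set is trivial. Therefore, $X/G\to B$ is a smooth family, and the locus
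$$R=\{\,x\in X\ |\ G_x\neq 1\,\}$$
is either empty or a nonsingular curve \'etale over $B$. The same holds for the image of $R$ in $X/G$.

Choose $i$ with $m_i>0$. Suppose $S_i$ meets $R$ at a point fixed by $\gamma\neq 1$. The section $\gamma(S_i)$ is a component of $Z$ which meets $S_i$, so $\gamma(S_i)=S_i$. Since $S_i$ is a section and $\gamma$ acts over $B$, the section is fixed pointwise. We conclude:
\begin{equation}\label{dich}
\text{$S_i$ is either disjoint from $R$ or a connected component of $R$.}
\end{equation}

Suppose now that $X/G\to B$ is isotrivial. The image of $S_i$ is a section. If the fibers have genus $0$, there are at least three branch points by the Riemann--Hurwitz formula, and these define disjoint sections after a finite base change. By \eqref{product}, we may assume
$$X/G\cong C\times B\, .$$
The ramification divisor of the composition $p:X\to X/G\to C$ has support $R$. Statement \eqref{dich}, which also holds for the new family, then contradicts Theorem \ref{cross}.

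The last claim of Theorem \ref{galois} follows since complete smooth families of genus at most $2$ are isotrivial. \qed

\begin{example}
Consider the first stratum of \eqref{examples} in genus $h\geq 2$. The square root of a quadratic differential in the stratum is defined on a double cover branched at the $4h-4$ poles. The cover has genus $4h-3$, and the square root is a holomorphic $1$-form with $8h-8$ simple zeros. When the curve of genus $h$ is fixed and the branch points move, we obtain covers of Kodaira's type in the principal stratum. On the quotient, the relation $K^2=\kappa_\mu\eta$ reads $0=0$. The residue \eqref{conn} is what excludes complete curves of these covers.
\end{example}

\begin{rem}
The pullback of a differential by an \'etale cover has zeros of the same orders. Hence Theorem \ref{galois} also applies to automorphisms of any finite \'etale cover of $X$ with connected fibers over $B$, after a base change which labels the zeros.
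\end{rem}

\subsection{Proof of Theorem \ref{ci}}
We will use two standard results in characteristic $0$:
\begin{enumerate}
\item[(i)] A torsion-free slope semistable sheaf on a normal projective variety with very ample polarization $H$ remains semistable on a curve cut out by general members of $|dH|$, for all sufficiently large $d$ \cite{Fl}.
\item[(ii)] Harder--Narasimhan filtrations are preserved by pullback along finite morphisms of nonsingular projective curves \cite[Lemma 3.2.2]{HL}.
\end{enumerate}

Extend the bundle $\E_k$ from $T$ to a torsion-free sheaf on $\overline T$, and consider the Harder--Narasimhan filtration with respect to $H$. Let $\mathcal V$ be the first step. Let $T^\circ\subset T$ be the open set where all the graded pieces are locally free. The complement of $T^\circ$ in $\overline T$ has codimension at least $2$, so a general $B_0$ is a nonsingular connected curve contained in $T^\circ$. The family has nonconstant moduli over $B_0$.

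By (i), for large $d$, the filtration restricts to the Harder--Narasimhan filtration on $B_0$. Suppose a finite cover $B\to B_0$ lifts to a holomorphic stratum $\Pk(\mu)$. We may take $B$ to be nonsingular and connected. By (ii) and Lemma \ref{hn}, the sheaf $\mathcal V$ has rank $1$, and the pullback of $\mathcal V$ to $B$ is $L$.

The theorem is therefore proven unless $\mathcal V$ has rank $1$. In the rank $1$ case, $\mathcal V$ determines a nonzero $k$-differential, up to scale, on each fiber over $T^\circ$. Let $\nu(x)$ be the number of distinct zeros on the fiber over $x\in T^\circ$. If a finite cover of $B_0$ lifts to a holomorphic stratum, then $\nu$ is constant on $B_0$ by the previous paragraph. Let
$$D\subsetneq T^\circ$$
be the closed subset where $\nu$ is less than its maximum. The subset $D$ does not depend upon $B_0$ or $\mu$.

\vspace{6pt}
\noindent $\bullet$ Suppose $D$ has a component of codimension $1$. By ampleness, a general $B_0$ meets the closure of the component in $\overline T$. Since $B_0\subset T^\circ$, the curve $B_0$ meets $D$. A general $B_0$ is not contained in $D$. Hence $\nu$ is not constant on $B_0$, and no finite cover of $B_0$ lifts.

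\vspace{6pt}
\noindent $\bullet$ Suppose $D$ has codimension at least $2$. We will contradict the hypothesis of the theorem. After shrinking $T^\circ$, we may assume $\nu$ is constant. A zero then cannot split in nearby fibers. Its position is holomorphic in the parameters, being the average of the roots of a Weierstrass polynomial. Hence the reduced zero divisor is finite and \'etale over $T^\circ$, and the orders of the zeros are locally constant.

Since $T$ is nonsingular and $T\smallsetminus T^\circ$ has codimension at least $2$, we have $\pi_1(T^\circ)\cong\pi_1(T)$. There is then a connected finite \'etale cover
$$T'\rightarrow T$$
for which the zeros are given by disjoint sections $s_1,\ldots,s_\nu$, of orders $m_1,\ldots,m_\nu$, over the preimage of $T^\circ$. The variety $T'$ is nonsingular, and the fibers of the family contain no rational curves. Hence the rational sections $s_j$ extend over $T'$. The locus where two distinct sections agree is a divisor or is empty, so the extended sections remain disjoint. The line bundle
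$$\omega^{\otimes k}\Big(-\sum_{j=1}^\nu m_js_j\Big)$$
is trivial on the general fiber, and therefore on every fiber. Hence $T'$ lifts to a holomorphic stratum, which is the required contradiction. \qed

\subsection{Proof of Corollary \ref{satake}}
We verify the hypothesis of Theorem \ref{ci}. Suppose a finite \'etale cover $T'\to T$ lifts to a holomorphic stratum $\Pk(\mu)$.

In case (i), the first marking is a section of the universal curve over $T'$. The universal cover of $T'$ is Teichm\"uller space, so we obtain a holomorphic section of the universal curve over Teichm\"uller space. For $g\geq 3$, no such section exists by a theorem of Hubbard \cite{Hub}.

In case (ii), let $B$ be the normalization of a component of the preimage in $T'$ of the given complete curve. Then $B\to \Pk(\mu)$ is a complete curve which consists of Galois covers of a fixed curve. After a finite base change, the Galois group acts on the family with isotrivial quotient. Theorem \ref{galois} is contradicted. \qed

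\begin{thebibliography}{99}

\bibitem{ACG} E. Arbarello, M. Cornalba, and P. Griffiths, {\em Geometry of algebraic curves, Volume II}, Grundlehren Math. Wiss. {\bf 268}, Springer, 2011.

\bibitem{At} M. Atiyah, {\em The signature of fibre-bundles}, in Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 73--84.

\bibitem{Bott} R. Bott, {\em On a topological obstruction to integrability}, Proc. Sympos. Pure Math. {\bf 16}, Amer. Math. Soc., 1970, 127--131.

\bibitem{BD} J. Bryan and R. Donagi, {\em Surface bundles over surfaces of small genus}, Geom. Topol. {\bf 6} (2002), 59--67.

\bibitem{CS} C. Camacho and P. Sad, {\em Invariant varieties through singularities of holomorphic vector fields}, Ann. of Math. {\bf 115} (1982), 579--595.

\bibitem{C1} D. Chen, {\em Affine geometry of strata of differentials}, J. Inst. Math. Jussieu {\bf 18} (2019), 1331--1340.

\bibitem{C2} D. Chen, {\em Complete curves in the strata of differentials}, C. R. Math. Acad. Sci. Paris {\bf 361} (2023).

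\bibitem{CY} D. Chen and F. Yu, {\em An algebro-geometric perspective on the topology of moduli spaces of differentials}, arXiv:2601.13127.

\bibitem{Fl} H. Flenner, {\em Restrictions of semistable bundles on projective varieties}, Comment. Math. Helv. {\bf 59} (1984), 635--650.

\bibitem{Gen} Q. Gendron, {\em Les strates ne poss\`edent pas de vari\'et\'es compl\`etes}, C. R. Math. Acad. Sci. Paris {\bf 358} (2020), 197--200.

\bibitem{GH} G. Gonz\'alez-D\'iez and W. Harvey, {\em On complete curves in moduli space I, II}, Math. Proc. Cambridge Philos. Soc. {\bf 110} (1991), 461--472.

\bibitem{Hub} J. Hubbard, {\em Sur les sections analytiques de la courbe universelle de Teichm\"uller}, Mem. Amer. Math. Soc. {\bf 4} (1976), no. 166.

\bibitem{HL} D. Huybrechts and M. Lehn, {\em The geometry of moduli spaces of sheaves}, second edition, Cambridge Univ. Press, 2010.

\bibitem{Keel} S. Keel, {\em Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. {\bf 149} (1999), 253--286.

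\bibitem{Kod} K. Kodaira, {\em A certain type of irregular algebraic surfaces}, J. Analyse Math. {\bf 19} (1967), 207--215.

\bibitem{Mul} S. Mullane, {\em Semipositivity and complete subvarieties of projectivised strata of holomorphic differentials}, arXiv:2610.41287.

\bibitem{YZ} F. Yu and K. Zuo, {\em Weierstrass filtration on Teichm\"uller curves and Lyapunov exponents}, J. Mod. Dyn. {\bf 7} (2013), 209--237.

\end{thebibliography}

\end{document}
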